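# Sharp decay and smoothness conditions for $L^p$ bounds on the wave operators of $\Delta^2-\Delta+V$ and related operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the wave operators of $\Delta^2-\Delta+V$ are bounded on $L^p(\mathbb R^n)$ for all $1\le p\le\infty$ and $n\ge3$, under the usual spectral assumptions, when $V$ decays faster than $|x|^{-(n+1)/2}$. No smoothness is needed for $n\le7$, and $(n-7)/2$ derivatives with the same decay suffice for $n\ge8$. Both exponents are optimal. The proof also covers $-\Delta+V$ and $(-\Delta)^m+V$.

## 1. Introduction

Let
$$H_0=P(|D|),\qquad P(\lambda)=\sum_{k=l}^m a_k\lambda^{2k},\qquad 1\le l\le m,\quad a_k\ge0,\quad a_l,a_m>0,\quad n>2l .$$
For a real short-range potential $V$, put $H=H_0+V$ and $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$. The usual spectral assumption is:

**(S)** $H$ has no positive eigenvalues, and zero is regular: $\operatorname{sgn}V+|V|^{1/2}H_0^{-1}|V|^{1/2}$ is invertible on $L^2$, where $\operatorname{sgn}0=1$.

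### Known results

Assume (S) and $|V|\lesssim\langle x\rangle^{-\beta}$. To my knowledge, the best conditions for boundedness of $W_\pm$ on all $L^p$, $1\le p\le\infty$, are as follows.

* For $H_0=\Delta^2-\Delta$, Wan and Yao [WY] require $n\ge5$ and $\beta>n+5$. For $n\ge7$ they also require, with a small $\tau>0$,
$$\mathcal F\big(\langle x\rangle^{\frac{2(n-4+\tau)}{n-1}+2\tau+}V\big)\in L^{\frac{n-1}{n-4+\tau}}.\tag{1.1}$$
They suggest that $n\ge3$ should be possible and that some smoothness should be necessary in high dimensions.
* For $H_0=(-\Delta)^m$, $m\ge2$, Erdoğan and Green [EG1, EG2] require $\beta>n+5$ ($n$ odd) or $\beta>n+4$ ($n$ even), and a Fourier-side smoothness condition when $n\ge4m-1$.
* For $H_0=-\Delta$, $n\ge4$, the work of Yajima and Finco–Yajima [Y, FY] requires $\beta>n+2$ and a condition like (1.1); see the summary in [CMY]. For $n=3$, Beceanu and Schlag [BS] require $\langle x\rangle^{1+}V\in L^2$, which corresponds to $\beta>5/2$. Their paper corrects [B], where a scaling-critical condition was claimed.

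For $(-\Delta)^m$, boundedness can fail if $V$ has fewer than $\frac{n+1}2-2m$ derivatives [GV, EGG]. More recent work, such as [CMY, CSWY, EGL], concerns threshold singularities, which we do not treat.

### New results

Put
$$\beta_0=\max\{\tfrac{n+1}2,\,2l\},\qquad s=\max\{0,\ \tfrac{n+1}2-2m\}.$$
Let $\mathcal C^s$ denote $W^{s,\infty}$ if $s$ is an integer, and the Hölder space otherwise. Write $\mathcal R(\lambda)=(H_0-P(\lambda)-i0)^{-1}$ and $E(\lambda)=\delta(|D|-\lambda)$. The Born terms are
$$W_jf=\int_0^\infty(\mathcal R(\lambda)V)^jE(\lambda)f\,d\lambda,\qquad \hat f\in C_c^\infty(\mathbb R^n\setminus0).$$

**Theorem 1.** *Let $V$ be real, $|V|\lesssim\langle x\rangle^{-\beta}$ with $\beta>\beta_0$, and assume (S). Assume also one of the following:*

**(A)** *$\langle x\rangle^\beta V\in\mathcal C^s$, and $\langle x\rangle^\sigma V\in H^s$ for some $\sigma>1/2$;*

**(B)** *$\|W_jf\|_p\le C_j\|f\|_p$ for $p=1,\infty$ and every $j\ge1$.*

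*Then $W_\pm$ are bounded on $L^p(\mathbb R^n)$ for all $1\le p\le\infty$.*

If $n\le4m-1$, then $s=0$ and (A) holds automatically. If $s$ is an integer, (A) says exactly that $|\partial^\alpha V|\lesssim\langle x\rangle^{-\beta}$ for $|\alpha|\le s$. In all cases (A) follows from $\langle x\rangle^\beta V\in\mathcal C^{s+\epsilon}$.

**Theorem 2 (sharpness).** *In each case below there is a real $V$ satisfying (S) for which $W_\pm$ are unbounded on $L^\infty$.*

*(a) $n\ge4l-1$, and $|\partial^\alpha V|\le C_\alpha\langle x\rangle^{-(n+1)/2}$ for all $\alpha$.*

*(b) $s>0$, and $V$ is compactly supported and lies in $\mathcal C^t$ for every $t<s$.*

**Corollary 3.** *Let $H=\Delta^2-\Delta+V$ satisfy (S), with $n\ge3$ and $|V|\lesssim\langle x\rangle^{-\beta}$, $\beta>\frac{n+1}2$. If $n\ge8$, assume either (A) with $s=\frac{n-7}2$, or (1.1). Then $W_\pm$ are bounded on $L^p$ for $1\le p\le\infty$. The conclusion can fail for $\beta=\frac{n+1}2$, and the exponent $\frac{n-7}2$ cannot be lowered.*

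Indeed, (1.1) implies (B) by [WY, Theorem 2.1]. Thus Corollary 3 contains the main theorem of [WY]. It lowers $n+5$ to the optimal $\frac{n+1}2$, adds dimensions 3 and 4, and removes the smoothness assumption in dimension 7.

Since $f(H)P_{ac}=W_\pm f(H_0)W_\pm^*$, every free $L^p\to L^q$ estimate transfers to $H$. For $H_0=-\Delta$, where Kato's theorem excludes positive eigenvalues, we obtain the following.

**Corollary 4.** *Let $n\ge3$ be odd and $|\partial^\alpha V|\lesssim\langle x\rangle^{-\beta}$ for $|\alpha|\le\frac{n-3}2$, with $\beta>\frac{n+1}2$. If zero is regular, then $\|e^{-it(-\Delta+V)}P_{ac}\|_{L^1\to L^\infty}\lesssim|t|^{-n/2}$.*

This smoothness is optimal by [GV]. For $n>3$ it had, to my knowledge, been reached only for $n=5,7$ [EG0]; see also [CCV].

**Method.** We truncate $V$ at radius $\rho$. The resulting kernel is localized, so $L^2$ smoothing estimates give $L^1$ bounds with a polynomial loss (§3). On passing from $\rho$ to $2\rho$, the main term factors into first Born terms (§4) and the wave and scattering operators for radius $\sqrt\rho$. An induction on scales then removes the loss (§5).

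## 2. Preliminaries

Put $\gamma=\frac{n-1}2$, $x^\circ=x/|x|$ and $B_R=\{|x|\le R\}$. For an integral operator let
$$\|K\|_*=\|K\|_{L^1\to L^1}+\|K\|_{L^\infty\to L^\infty}=\sup_y\int|K(x,y)|\,dx+\sup_x\int|K(x,y)|\,dy .$$
The exponent $M$ is arbitrarily large and $\epsilon>0$ is arbitrarily small. Implicit constants may depend on them, but never on the parameters $N,R,\rho,\delta$.

Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Let $\varphi_0(|\xi|)=\chi(\xi/2)-\chi(\xi)$. Sums of $\varphi_0(|D|/N)$ over consecutive $N\in2^{\mathbb Z}$ are uniformly bounded in $\|\cdot\|_*$.

Let $\mathbb A_0=B_1$, $\mathbb A_j=B_{2^j}\setminus B_{2^{j-1}}$, and
$$\|f\|_{\mathcal B}=\sum_j2^{j/2}\|f\|_{L^2(\mathbb A_j)},\qquad\|f\|_{\mathcal B^*}=\sup_j2^{-j/2}\|f\|_{L^2(\mathbb A_j)}.$$
We use three standard facts from [AH] and [H, Chapter XIV], valid for real $V=O(\langle x\rangle^{-1-\epsilon})$.

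* **(F1)** Locally uniformly in $\lambda>0$, $(-\Delta-\lambda^2\mp i0)^{-1}$ maps $\mathcal B$ to $\mathcal B^*$, and $\|E(\lambda)f\|_{\mathcal B^*}\lesssim\|\hat f(\lambda\,\cdot)\|_{L^2(S^{n-1})}$.
* **(F2)** If $\lambda>0$, $f\in\mathcal B^*$ and $f=-\mathcal R(\lambda)Vf$, then $f\in L^2$ and $Hf=P(\lambda)f$.
* **(F3)** If $H$ has no positive eigenvalues and $\hat f\in C_c^\infty(\mathbb R^n\setminus0)$, then
$$W_-f=f-\int_0^\infty\mathcal R(\lambda)V(1+\mathcal R(\lambda)V)^{-1}E(\lambda)f\,d\lambda .$$

Since $W_+f=\overline{W_-\bar f}$, we consider only $W_-$.

### Rescaling

For $N\in2^{\mathbb Z}$ and $\lambda\in I=(\frac13,3)$, set
$$Q=\frac{P(N\,\cdot)}{P(N)},\qquad v=\frac{V(\cdot/N)}{P(N)},\qquad G^\pm(\lambda)=(Q(|D|)-Q(\lambda)\mp i0)^{-1},\qquad G=G^+ .$$
For $\varphi\in C_c^\infty(I)$ and a family of operators $A(\lambda)$, define
$$\Omega^\pm[A]=\Omega^\pm_\varphi[A]=\int\varphi(\lambda)G^\pm(\lambda)A(\lambda)E(\lambda)\,d\lambda .$$
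Let $K^{(N)}$ have kernel $N^nK(Nx,Ny)$, so that $\|K^{(N)}\|_*=\|K\|_*$. By (F3),
$$(1-W_-)\varphi(|D|/N)=\Omega^+[T]^{(N)},\qquad T=v(1+Gv)^{-1}.\tag{2.1}$$

### Kernels

Fix $\zeta\in C_c^\infty((\frac15,5))$ equal to 1 on $[\frac14,4]$, and $\zeta_1\in C_c^\infty((0,\infty))$ equal to 1 on $[\frac15,5]$. Split $G^\pm=G_1^\pm+G_2$, where $G_1^\pm=\zeta(|D|)G^\pm$.

The coefficients of $Q$ are nonnegative and sum to 1. Hence
$$q(\xi,\lambda)=\frac{|\xi|^2-\lambda^2}{Q(|\xi|)-Q(\lambda)}$$
is a positive smooth symbol of order 0, and $G_2$ has a smooth symbol of order $-2l$. Both statements are uniform in $N$ and persist after $\lambda$-differentiation, apart from positivity.

Moreover, $G^\pm$ differs from $\frac{2\lambda}{Q'(\lambda)}(-\Delta-\lambda^2\mp i0)^{-1}$ by a multiplier with smooth symbol, whose kernel decreases rapidly at infinity. Put $\kappa(x)=|x|^{2l-n}1_{|x|\le1}$. Symbol estimates and Hankel asymptotics give the following bounds on convolution kernels:
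$$G^\pm(\lambda,x)=e^{\pm i\lambda|x|}g^\pm(\lambda,|x|),\qquad|\partial_\lambda^k(r\partial_r)^jg^\pm|\lesssim\kappa(r)+\langle r\rangle^{-\gamma},\tag{2.2}$$
$$E(\lambda,x)=\sum_\pm e^{\pm i\lambda|x|}\tilde g^\pm(\lambda,|x|),\qquad|\partial_\lambda^k(r\partial_r)^j\tilde g^\pm|\lesssim\langle r\rangle^{-\gamma},\tag{2.3}$$
$$|G_1^\pm(\lambda,x)|\lesssim\langle x\rangle^{-\gamma},\qquad|\partial_\lambda^kG_2(\lambda,x)|\lesssim|x|^{2l-n}\langle x\rangle^{-M}.\tag{2.4}$$

For $N\le1$ put $G_0=Q(|D|)^{-1}$. Then $|\partial_\xi^\alpha(1/Q)|\lesssim|\xi|^{-2l-|\alpha|}$. For large $\xi$, the symbol of $G-G_0$ has order $-4l\le-2l-\frac12$. Therefore
$$|G_0(x)|\lesssim|x|^{2l-n},\qquad|\partial_\lambda^k(G-G_0)(\lambda,x)|\lesssim|x|^{2l-n+1/2},\tag{2.5}$$
where the second bound holds for $x$ in any fixed ball.

### Function spaces

Let $Y=\mathcal B^*\cap L^\infty$ and define
$$\|f\|_X=\big\|\kappa*|f|\big\|_{\mathcal B\cap L^\infty}.$$
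Translations on $\mathcal B$ have polynomially bounded norms, and $|x|^{2l-n}\langle x\rangle^{-M}\lesssim\kappa+\langle\cdot\rangle^{-M}*\kappa$. So convolution with a kernel of this size maps $X$ into $\mathcal B\cap L^\infty$, and $\mathcal B\cap L^\infty\subset X$. Directly from the definitions, for $R\ge1$,
$$\|f\|_{L^1(B_R)}\lesssim R^\gamma\|f\|_X,\qquad\|1_{B_R}\langle\cdot-y\rangle^{-\gamma}\|_Y\lesssim\langle y/R\rangle^{-\gamma}.\tag{2.6}$$
Write $[u]$ for the norm of multiplication by $u$ from $Y$ to $X$. It is monotone in $|u|$, and
$$[u]\lesssim\sum_j2^j\|u\|_{L^\infty(\mathbb A_j)} .\tag{2.7}$$

**Lemma 2.1.** *For $R\ge1$ and $k\ge0$,*
$$\|G^\pm\|_{X\to Y}\lesssim1,\qquad\|1_{B_R}(\partial_\lambda^kG^\pm)1_{B_R}\|_{X\to Y}\lesssim R^k,\tag{2.8}$$
$$\int_{1/5}^5\|E(\lambda)f\|_Y^2\,d\lambda\lesssim\|f\|_2^2,\qquad\int_I\|G_1^\pm(\lambda)f\|^2_{L^2(\mathbb A_j)}\,d\lambda\lesssim2^j\|f\|_2^2.\tag{2.9}$$

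*Proof.* For $G_2$, (2.8) follows from (2.4). Next, $G_1^\pm=G_1^\pm\zeta_1(|D|)$ and $\zeta_1(|D|):X\to\mathcal B$. The operator $G_1^\pm$ maps $\mathcal B$ to $\mathcal B^*$ by (F1). It maps $\mathcal B$ to $L^\infty$ because the translates of $\langle x\rangle^{-\gamma}$ are bounded in $\mathcal B^*$.

On the support of $\zeta$, the derivative $\partial_\lambda$ acts on $(Q(|\xi|)-Q(\lambda)\mp i0)^{-1}$ as $-\frac{Q'(\lambda)}{Q'(|\xi|)}\xi^\circ\cdot\nabla_\xi$. Integrating by parts, the kernel of $\partial_\lambda^kG_1^\pm$ is
$$\sum_{|\alpha|\le k}(x-y)^\alpha\,[G^\pm b_\alpha(D)](x-y),$$
with $b_\alpha$ bounded in $C_c^\infty$. Expanding $(x-y)^\alpha$ proves (2.8).

The first bound in (2.9) follows from (F1) and Cauchy–Schwarz on the sphere. The second is Kato's smoothing estimate. To prove it, write
$$G_1^\pm(\lambda)f=\int\frac{\zeta(\tau)E(\tau)f}{Q(\tau)-Q(\lambda)\mp i0}\,d\tau .$$
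Now apply the first bound and the $L^2$ boundedness of the $L^2(\mathbb A_j)$-valued Hilbert transform. ∎

In particular, the kernel of $\Omega^\pm[A]$ satisfies
$$|\Omega^\pm[A](x,y)|\lesssim\sup_\lambda\|A(\lambda)\|_{Y\to X}.\tag{2.10}$$

## 3. Localized operators

Call $A(\lambda)$ **$(R,a)$-admissible**, where $R\ge1$, if $A=1_{B_R}A1_{B_R}$ and $\|\partial_\lambda^kA\|_{Y\to X}\le C_kaR^k$ for all $k$.

A function $u$ supported in $B_R$ is $(R,[u])$-admissible. By (2.8), if $A_i$ is $(R,a_i)$-admissible for $i=1,2$, then $A_1GA_2$ is $(R,a_1a_2)$-admissible.

**Lemma 3.1.** *If $A$ is $(R,a)$-admissible, then $\|\Omega^\pm[A]\|_*\lesssim aR^{n/2+\epsilon}$.*

*Proof.* Let $K$ be the kernel of $\Omega^\pm[A]$. For $F$ supported in $B_R$,
$$\big|\partial_\lambda^k\big(e^{\mp i\lambda|x|}G^\pm(\lambda)F(x)\big)\big|\lesssim R^k\langle x/R\rangle^{-\gamma}\|F\|_X.\tag{3.1}$$
This follows from (2.8) if $|x|\le2R$, and from (2.2) and (2.6) otherwise. By (2.3) and (2.6),
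$$1_{B_R}E(\lambda,\cdot-y)=\sum_\pm e^{\pm i\lambda|y|}E^\pm_y(\lambda),\qquad\|\partial_\lambda^kE_y^\pm\|_Y\lesssim R^k\langle y/R\rangle^{-\gamma}.\tag{3.2}$$
Integration by parts in $\lambda$ gives
$$|K(x,y)|\lesssim a\,\langle x/R\rangle^{-\gamma}\langle y/R\rangle^{-\gamma}\big\langle(|x|-|y|)/R\big\rangle^{-M}.$$
Put $\Lambda=R^\epsilon$ and $\Sigma=\{(x,y):||x|-|y||\le\Lambda R\}$. Since $M$ is arbitrary, $\|K1_{\Sigma^c}\|_*\lesssim aR^{-M}$.

Next we claim that
$$\|K(x,\cdot)\|_2\lesssim a\langle x/R\rangle^{-\gamma},\qquad\|K(\cdot,y)\|_2\lesssim a\log(2R)\langle y/R\rangle^{-\gamma}.\tag{3.3}$$
The first bound follows by duality from (3.1) and (2.9).

For the second, $K(\cdot,y)=\int\varphi\,G^\pm F\,d\lambda$, where $F(\lambda)$ is supported in $B_R$ and $\|F(\lambda)\|_X\lesssim a\langle y/R\rangle^{-\gamma}$. The part $G_2$ maps $X$ to $L^2$. By the dual of (2.9), the part $G_1^\pm$ contributes at most
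$$C\sum_j2^{j/2}\sup_\lambda\|\zeta_1(|D|)F(\lambda)\|_{L^2(\mathbb A_j)}.$$
Each term is $O(\sup\|F\|_X)$, and the terms with $2^j\ge4R$ decrease rapidly. This proves (3.3).

The slice of $\Sigma$ at fixed $y$ has measure $O(\Lambda^nR^n\langle y/R\rangle^{n-1})$, and symmetrically at fixed $x$. Cauchy–Schwarz and (3.3) finish the proof. ∎

Slowly varying potentials deflect waves only through small angles. This improves the volume bound.

**Lemma 3.2.** *Fix $j\ge1$. Let $R^{-1}\le\delta\le1$, and let $u_1,\dots,u_j\in C_c^\infty(B_R)$ satisfy $|\partial^\alpha u_i|\le C_\alpha\delta^{|\alpha|}$. Then*
$$\|\Omega^\pm[u_1Gu_2\cdots Gu_j]\|_*\lesssim\delta^\gamma R^{n/2+\epsilon}\prod_i[u_i]+R^{-M}.$$

*Proof.* Keep the notation $K,\Lambda,\Sigma$. It suffices to remove from $K1_\Sigma$ a part of norm $O(R^{-M})$ so that the remaining slices have measure $O(\Lambda^C\delta^{n-1}R^n\langle y/R\rangle^{n-1})$ at fixed $y$, and symmetrically at fixed $x$. Then (3.3) and Cauchy–Schwarz apply as before.

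Let $G^\pm_\xi=e^{-ix\cdot\xi}G^\pm(|\xi|)e^{ix\cdot\xi}$. Locally in $\xi$, choose smoothly a rotation $O_\xi$ with $O_\xi e_1=\xi^\circ$. A change of variables gives
$$G_\xi^\pm w(x)=|\xi|^{-n}\int e^{i(\pm|z|-z_1)}g^\pm\big(|\xi|,|z|/|\xi|\big)\,w\big(x-|\xi|^{-1}O_\xi z\big)\,dz .$$
The phase no longer depends on $\xi$. Let $L\ge R$, and let $w(x,\xi)$ be supported in $x\in B_R$ with
$$|\partial_x^\alpha\partial_\xi^{\alpha'}w|\lesssim\delta^{|\alpha|}(\delta L)^{|\alpha'|}.$$
By (2.2) and $\delta L\ge1$, the function $G^\pm_\xi w$ satisfies the same bounds on $B_L$, with an extra factor $L^n$.

*The region $\min(|x|,|y|)\le2R^2$.* We have
$$K(x,y)=(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}\varphi(|\xi|)\,\big(G^\pm_\xi u_1G^+_\xi\cdots G^+_\xi u_j\big)(x)\,d\xi .$$
Taking $L=R+|x|$ and integrating by parts,
$$|K(x,y)|\lesssim L^{nj}\big\langle|x-y|/(\delta L)\big\rangle^{-M}.$$
In this part of $\Sigma$ we have $|x|,|y|\le3R^2$. So we may discard the set $|x-y|\ge\Lambda\delta(R+|x|)$. Any sphere meets a ball of radius $r$ in area $O(r^{n-1})$, so the remaining slices have the required measure.

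*The region $|x|,|y|>2R^2$.* For $z\in B_R$, write $|z-y|=|y|-y^\circ\cdot z+\vartheta(z)$. Then $|\partial^\alpha\vartheta|\lesssim R^{-|\alpha|}\le\delta^{|\alpha|}$.

Thus $E(\lambda,z-y)$ is a sum of two terms $e^{\mp i\lambda y^\circ\cdot z}b(z)$ with $|\partial^\alpha b|\lesssim|y|^{-\gamma}\delta^{|\alpha|}$. The kernel $G^\pm(\lambda,x-z)$ has the same form, with $x$ in place of $y$. By the bounds on $G^+_\xi$, applying $u_1G\cdots Gu_j$ preserves this form at the cost of a fixed power of $R$. Integration by parts in $z$ gives
$$|K(x,y)|\lesssim R^{nj}|x|^{-\gamma}|y|^{-\gamma}\sum_\pm\big\langle|x^\circ\pm y^\circ|/\delta\big\rangle^{-M}.$$
So we may discard the part of $\Sigma$ where both $|x^\circ\pm y^\circ|\ge\Lambda\delta$. The remaining slices again have the required measure. ∎

**Lemma 3.3.** *Fix $j\ge2$ and $b>1$. Let $N,\rho\ge1$, let $U_1,\dots,U_j$ be supported in $B_\rho$, and put $u_i=U_i(\cdot/N)/P(N)$. Then*
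$$\|\Omega^\pm[u_1G\cdots Gu_j]\|_*\lesssim N^{-1/4}\rho^{n/2+\epsilon}\prod_i\|\langle x\rangle^bU_i\|_{\mathcal C^s}.$$

*Proof.* Normalize each norm on the right to be 1. Choose $\phi\in C_c^\infty(B_1)$ with integral 1 and vanishing moments of orders $1,\dots,n$. For dyadic $1\le L\le N$ put $U_i^L=U_i*L^n\phi(L\,\cdot)$. Then
$$|U_i-U_i^L|\lesssim L^{-s}\langle x\rangle^{-b},\qquad|\partial^\alpha U_i^L|\lesssim L^{|\alpha|}\langle x\rangle^{-b}.$$
Also, (2.7) gives
$$[U(\cdot/N)/P(N)]\lesssim N^{1-2m}\|\langle x\rangle^bU\|_\infty\qquad(N\ge1).\tag{3.4}$$

Telescope the multilinear expression through the tuples $(U_i^1),(U_i^2),(U_i^4),\dots,(U_i^N),(U_i)$. At level $L$ we get at most $j$ products, each having a factor of size $O(L^{-s}\langle x\rangle^{-b})$. Apply Lemma 3.2 to them with $R=2\rho N$ and $\delta=L/N$. Apply Lemma 3.1 to the last difference. Since $s<\gamma$ and $j\ge2$, the total is at most
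$$C(\rho N)^{n/2+\epsilon}N^{2-4m}\sum_{L\le N}(L/N)^\gamma L^{-s}\lesssim\rho^{n/2+\epsilon}N^{n/2+\epsilon+2-4m-s}.$$
The exponent of $N$ is at most $\frac32-2m+\epsilon\le-\frac14$. ∎

## 4. The first Born term

**Lemma 4.1.** *Let $\frac12<\sigma\le1$.*

*(a) For every $N$, $\ \|\Omega^\pm[u]\|_*\lesssim\|\langle x\rangle^\sigma u\|_2+\|u\|_\infty$.*

*(b) For $N\ge1$ and $u=U(\cdot/N)/P(N)$,*
$$\|\Omega^\pm[u]\|_*\lesssim\|\langle x\rangle^\sigma U\|_{H^s}+\|U\|_\infty .$$
*If $\varphi=\varphi_0$, the same bound holds for $\sum_{1\le N\le N_1}\Omega^\pm[u]^{(N)}$, uniformly in $N_1$.*

*Proof.* **Step 1: the elliptic part.** The contribution of $G_2$ has kernel $\int\Psi(x-z,z-y)u(z)\,dz$, where
$$\Psi(x,y)=(2\pi)^{-n}\int e^{iy\cdot\xi}\varphi(|\xi|)G_2(|\xi|,x)\,d\xi=O\big(|x|^{2l-n}\langle x\rangle^{-M}\langle y\rangle^{-M}\big).$$
Its norm is $O(\|u\|_\infty)$. In (b) this is $O(N^{-2m}\|U\|_\infty)$, which is summable.

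The remaining estimates involve only the weighted Sobolev norms. For Schwartz $f$, the contributions of $G_1^\pm$ and $G_2$ to $\Omega^\pm[u]f\in\mathcal B^*$ depend continuously on $u\in\mathcal B$. So we may assume from now on that the potential is Schwartz.

**Step 2: Yajima's formula** [Y]. Let $\mathcal Y^\pm[U]$ be the operator whose kernel on the Fourier side is
$$(2\pi)^{-n}\,\frac{\hat U(\xi'-\xi)}{|\xi'|^2-|\xi|^2\mp i0}.$$
With $\xi'-\xi=\tau\omega$, $\tau>0$, $|\omega|=1$, we have
$$(|\xi'|^2-|\xi|^2\mp i0)^{-1}=\frac{\pm i}{2\tau}\int_0^\infty e^{\mp ir(\tau/2+\omega\cdot\xi)}\,dr .$$
Hence $\mathcal Y^\pm[U]$ has kernel $c_\pm|x-y|^{1-n}\mathcal L(t,\omega)$, where
$$\omega=\pm(x-y)^\circ,\qquad t=\frac{\omega\cdot(x+y)}2,\qquad\mathcal L(t,\omega)=\int_0^\infty e^{i\tau t}\hat U(\tau\omega)\tau^{n-2}\,d\tau.\tag{4.1}$$
For fixed $y$, the map $x\mapsto(t,\omega)$ is injective and $|x-y|^{1-n}dx=2\,dt\,d\omega$. The same holds with $x$ and $y$ exchanged. Thus
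$$\|\mathcal Y^\pm[U]\|_*\lesssim\|\langle t\rangle^\sigma\mathcal L\|_{L^2(dt\,d\omega)}\lesssim\|\langle x\rangle^\sigma U\|_{H^{(n-3)/2}}.\tag{4.2}$$
The last inequality is Plancherel's theorem for weight exponent 0. For exponent 1 it follows from Plancherel's theorem and Hardy's inequality $\||\xi|^{-1}\hat U\|_2\lesssim\|\nabla\hat U\|_2$. The general case follows by interpolation.

If $m=1$, then $\Omega^\pm[u]^{(N)}=a_1^{-1}\mathcal Y^\pm[U]\varphi(|D|/N)$, and (4.2) proves (b).

**Step 3: separation of variables.** On the Fourier side, the contribution of $G_1^\pm$ is $\mathcal Y^\pm[\chi(D/20)u]$ with its kernel multiplied by $\zeta(|\xi'|)\varphi(|\xi|)q(\xi',|\xi|)$. This factor is bounded in $C_c^\infty(\mathbb R^{2n})$. Expanding it as a Fourier integral writes the operator as an average of translates, so (4.2) proves (a).

In the original variables, the operator is
$$\iint c_N(h,h')\,K_N(x+h/N,\,y+h'/N)\,dh\,dh',\qquad|c_N|\lesssim\langle h\rangle^{-M}\langle h'\rangle^{-M}.\tag{4.3}$$
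Here $K_N$ is the kernel of $\frac{N^2}{P(N)}\mathcal Y^\pm[\chi(D/20N)U]$. The operator (4.3) is unchanged by composition with $\Pi_N=\zeta_1(|D|/N)$ on either side.

Let $\mathcal L_N$ correspond to $K_N$ as in (4.1), and put $\ell_N=\|\langle t\rangle^\sigma\mathcal L_N\|_2$. For $m\ge2$,
$$\ell^2:=\sum_{N\ge1}\ell_N^2\lesssim\sum_{N\ge1}N^{4-4m}\|\langle x\rangle^\sigma\chi(D/20N)U\|^2_{H^{(n-3)/2}}\lesssim\|\langle x\rangle^\sigma U\|_{H^s}^2 .$$
For weight exponents 0 and 1, the last step is the summation of a geometric series on the Fourier side. Interpolation gives the rest.

**Step 4: summation in $N$.** By (4.3) and symmetry in $x,y$, it remains to prove the following. If $h_0\ge2$, $|h_N|,|h_N'|\le h_0/N$ and $|c_N|\le1$, then every finite sum over $N\ge1$ satisfies
$$\Big\|\sum_Nc_N\Pi_NK_N(\cdot+h_N,\,y+h_N')\Big\|_1\lesssim\ell\log h_0.\tag{4.4}$$

In (4.1) we have $|x-y|\le2(|t|+|y|)$. Split $K_N=\sum_{i,j\ge0}K_N^{ij}$ according to
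$$2^i\le1+|t|<2^{i+1},\qquad2^{-j-1}<\frac{|x-y|}{4(2^i+|y|)}\le2^{-j}.$$
On this set $||x|-|y||\lesssim2^{i-j}$. For $|y|\le2^i$ this is the triangle inequality. For $|y|>2^i$ it follows from $||x|^2-|y|^2|=2|t||x-y|$.

Fix $i,j,y$. Put
$$d=2^{-j}(2^i+|y|),\qquad f_N=K_N^{ij}(\cdot+h_N,y+h_N'),\qquad w_{ij}=2^{(i-j)/2-i\sigma}.$$
The support of $f_N$ has measure $O(d^{n-1}2^{i-j})$, and $\|f_N\|_2\lesssim d^{-\gamma}2^{-i\sigma}\ell_N$, provided $d$ is computed at $y+h_N'$. In particular $\|f_N\|_1\lesssim w_{ij}\ell_N$. The terms with $N\le2^jh_0$ therefore contribute $O((j+\log h_0)w_{ij}\ell)$.

For $N>2^jh_0$, the shifts are at most $2^{-j}$ and change $d$ only by a bounded factor. The $2^{-j}$-neighbourhoods of the supports of these $f_N$ all lie in
$$\mathcal E=\{x:\ |x-y|\le Cd,\ \ ||x|-|y||\le C2^{i-j}\},\qquad|\mathcal E|\lesssim d^{n-1}2^{i-j}.$$
On $\mathcal E$, Cauchy–Schwarz and the almost orthogonality of the $\Pi_N$ bound the sum by
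$$C|\mathcal E|^{1/2}\Big(\sum_N\|f_N\|_2^2\Big)^{1/2}\lesssim w_{ij}\ell .$$
Off $\mathcal E$ we have $\|\Pi_Nf_N\|_{L^1(\mathcal E^c)}\lesssim2^jN^{-1}\|f_N\|_1$, which also sums to $O(w_{ij}\ell)$. Since $\sigma>\frac12$, summing over $i,j$ gives (4.4). ∎

## 5. Induction on scales

In this section $V$ satisfies (S) and $|V|\lesssim\langle x\rangle^{-\beta}$ with $\beta>\beta_0$. Put
$$N_+=\max(1,N),\qquad v_\rho=v\,\chi\Big(\frac{x}{\rho N_+}\Big),\qquad v_\infty=v,\qquad\eta=\begin{cases}N^{\beta-2l},&N\le1,\\ N^{1-2m},&N\ge1.\end{cases}$$

For $N\le1$ we have $|v|\lesssim\eta(N+|x|)^{-\beta}$. Since $\beta>2l$, scaling gives $\|\kappa*|v|\|_\infty\lesssim1$. Since $\beta>\frac{n+1}2$, it follows that $[v]\lesssim\|v\|_X\lesssim1$. For $N\ge1$, (3.4) gives $[v]\lesssim\eta$. For all $N$ and $\rho\ge1$, (2.7) gives
$$[v1_{|x|\ge\rho N_+/2}]\lesssim\eta\rho^{1-\beta}.\tag{5.1}$$

**Lemma 5.1.** *There is $\rho_0\ge1$ such that $\|(1+Gv_\rho)^{-1}\|_{Y\to Y}\lesssim1$ for all $N$, all $\lambda\in I$ and all $\rho_0\le\rho\le\infty$.*

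*Proof.* By (5.1) and a Neumann series, it suffices to treat $\rho=\infty$. A Neumann series also handles $N\ge N_0$, for a large $N_0$.

For $N\le N_0$ we first invert on $L^\infty$, as in [BS]. By (2.2) and (2.5), for $0\le\lambda\le3N_0$ the kernel $\mathcal R(\lambda,x)$ is jointly continuous for $x\ne0$ and is $O(|x|^{2l-n}+|x|^{\beta_0-n})$. Hence $(\lambda,x)\mapsto\mathcal R(\lambda,x-\cdot)V$ is continuous into $L^1$ and tends to zero as $|x|\to\infty$, uniformly in $\lambda$. So $\mathcal R(\lambda)V$ is a norm-continuous family of compact operators on $L^\infty$.

Suppose $f\in L^\infty$ and $f=-\mathcal R(\lambda)Vf$. If $\lambda>0$, then $Vf\in\mathcal B$, so $f\in\mathcal B^*$. Thus $f=0$ by (F2) and (S).

If $\lambda=0$, iterating $|f|\lesssim|x|^{2l-n}*|Vf|$ gives $|f|\lesssim\langle x\rangle^{2l-n+\epsilon}$. Then $(\operatorname{sgn}V)|V|^{1/2}f$ belongs to $L^2$ and to the kernel of the operator in (S). Again $f=0$.

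By the Fredholm alternative and dilation invariance, $(1+Gv)^{-1}$ is uniformly bounded on $L^\infty$ for $N\le N_0$. Finally, $(1+Gv)^{-1}=1-Gv(1+Gv)^{-1}$ and $\|Gv\|_{L^\infty\to Y}\lesssim\|v\|_X\lesssim1$. ∎

Put $T_\rho=v_\rho(1+Gv_\rho)^{-1}$. Since $\partial_\lambda T_\rho=-T_\rho(\partial_\lambda G)T_\rho$, the family $T_\rho$ is $(\rho N_+,[v])$-admissible. We also have
$$T_\rho-T_{\rho'}=(1-T_\rho G)(v_\rho-v_{\rho'})(1-GT_{\rho'}).\tag{5.2}$$

We treat three settings together, each with its own constant $\Gamma$.

* **(I)** $N\le1$, and $\Gamma=\eta$.
* **(II)** $N\ge1$, hypothesis (A) holds, and $\Gamma=1$.
* **(III)** $N\ge1$, $\Gamma=N^n$, and $v$ is replaced by $zv$. Here either $z=1$, or $N\ge N_0$ and $z\in\mathbb C$, $|z|\le N^{1/2}$.

In (III) we have $[zv]\lesssim N^{-1/2}$. After enlarging $N_0$, all the bounds above therefore remain valid with $\eta=N^{-1/2}$.

**Proposition 5.2.** *There are $\theta>0$, $C$ and $\rho_1$ such that, in each setting and for $\rho\ge\rho_1$,*
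$$\|\Omega^\pm[T-T_\rho]\|_*\lesssim\Gamma(1+\Gamma)^C\rho^{-\theta},\qquad\|\Omega^\pm[T]\|_*\lesssim(1+\Gamma)^C .$$

*Proof.* Put $\mu_\varphi(\rho)=\max_\pm\|\Omega_\varphi^\pm[T_\rho]\|_*$.

**Step 1: a crude bound.** We claim that for $\rho\ge\rho_0$,
$$\mu_\varphi(\rho)\lesssim(1+\Gamma)\rho^n .\tag{5.3}$$
In (I) and (III) this follows from Lemma 3.1. In (II), expand
$$T_\rho=\sum_{j=0}^{n-1}(-v_\rho G)^jv_\rho+(-v_\rho G)^nT_\rho.\tag{5.4}$$
The last term is $(\rho N,N^{-n})$-admissible. Lemmas 3.1 and 3.3 give
$$\|\Omega^\pm[T_\rho-v_\rho]\|_*\lesssim N^{-1/4}\rho^n\qquad\text{in setting (II)}.\tag{5.5}$$
Together with Lemma 4.1(b), this proves (5.3).

**Step 2: separating two scales.** Let $\rho\ge\rho_1:=\max(\rho_0^2,10^4)$, and put
$$R=\rho N_+,\qquad u=v_{2\rho}-v_\rho,\qquad T'=T_{\sqrt\rho}.$$
Then $u$ is supported in $R/2\le|x|\le2R$, while $T'$ is supported in $B_{R/100}$. By (5.2),
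$$T_{2\rho}-T_\rho=(1-T'G)u(1-GT')+A,$$
$$A=-(T_{2\rho}-T')Gu(1-GT_\rho)-(1-T'G)uG(T_\rho-T').$$
By (5.1) and (5.2), $A$ is $(2R,\eta^2\rho^{3(1-\beta)/2})$-admissible. Since $\beta>\frac{n+1}2$ and $n\ge3$,
$$\tfrac n2+\tfrac32(1-\beta)<\tfrac{3-n}4\le0.$$
So in (I) and (III), Lemma 3.1 gives, for some $\theta>0$,
$$\|\Omega^\pm[A]\|_*\lesssim\Gamma\rho^{-\theta}.\tag{5.6}$$

In (II), insert (5.2) and then (5.4) into $A$. Terms that still contain some $T_{\rho'}$ gain a factor $N^{-n}$, and Lemma 3.1 applies to them. Every other term is a product of truncated potentials and resolvents, of bounded length. It contains $u$ and one of the differences $v_{2\rho}-v_{\sqrt\rho}$, $v_\rho-v_{\sqrt\rho}$. Lemma 3.3 with $b=1+\epsilon$ bounds it by $C\rho^{n/2+\epsilon+3(b-\beta)/2}$. Thus (5.6) also holds in (II).

**Step 3: factorization.** With a fixed finite smooth partition of unity on the sphere, write $u=\sum_\nu u_\nu$, where $|x^\circ-\omega_\nu|\le\frac1{10}$ on $\operatorname{supp}u_\nu$. After decreasing $\theta$,
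$$\|\Omega^\pm[u_\nu]\|_*\lesssim\Gamma\rho^{-\theta}.\tag{5.7}$$
In (I) and (III), Lemma 4.1(a) gives the bound $CR^{(n+1)/2+\epsilon}\eta\rho^{-\beta}$, which suffices. In (II), apply Lemma 4.1(b) with an exponent $\sigma'\in(\frac12,\min(\sigma,1))$. It gives $C(\rho^{\sigma'-\sigma}+\rho^{-\beta})$.

Let $\psi_\nu(\xi)$ be $\zeta_1(|\xi|)$ times a smooth function of $\xi^\circ$ that equals 1 for $|\xi^\circ-\omega_\nu|\le\frac12$ and 0 for $|\xi^\circ-\omega_\nu|\ge1$. Put
$$J(\lambda)=G^+-G^-=\frac{2\pi i}{Q'(\lambda)}E(\lambda).$$
We claim that
$$\big|\partial_\lambda^k\big(G-\psi_\nu(D)J\big)(\lambda,x)\big|\lesssim|x|^{-M}\qquad\text{if }|x|\ge1,\ \ |x^\circ-\omega_\nu|\le\tfrac15 .\tag{5.8}$$
To see this, write
$$G-\psi_\nu(D)J=G_2+(1-\psi_\nu(D))G_1^++\psi_\nu(D)G_1^-,$$
$$G_1^\pm=\pm i\int_0^\infty e^{\pm it(\lambda-|D|)}\,\frac{\zeta(|D|)\,q(D,\lambda)}{|D|+\lambda}\,dt .$$
The term $G_2$ is covered by (2.4). In the other two terms, the phase $x\cdot\xi\mp t|\xi|$ has gradient of size $|x\mp t\xi^\circ|\gtrsim|x|+t$ on the support of the amplitude. Nonstationary phase proves (5.8).

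If $x'\in\operatorname{supp}u_\nu$ and $x''\in B_{R/100}$, then (5.8) applies to $x=x'-x''$, and $|x|\ge R/3$. The kernels of $G$ and $J$ are even. Hence
$$(1-T'G)u_\nu(1-GT')=\big(1-T'\psi_\nu(-D)J\big)\,u_\nu\,\big(1-\psi_\nu(D)JT'\big)+A_\nu,\tag{5.9}$$
where $A_\nu$ is $(2R,\eta R^{-M})$-admissible. By Lemma 3.1, $A_\nu$ satisfies (5.6).

Choose $\tilde\varphi\in C_c^\infty(I)$ equal to 1 on $\operatorname{supp}\varphi$. For admissible $A_1,A_2$ and $\psi\in C_c^\infty$,
$$\Omega_\varphi^\pm[A_1\psi(D)JA_2]=\Omega^\pm_{\tilde\varphi}[A_1]\;\psi(D)\;\big(\Omega_\varphi^+[A_2]-\Omega_\varphi^-[A_2]\big).\tag{5.10}$$
Indeed, the last factor is $\int\varphi\,JA_2E\,d\lambda$. The Fourier transform of $\int E(\tau)F(\tau)\,d\tau$ at $\xi$ is $\widehat{F(|\xi|)}(\xi)$. Therefore $E(\lambda)\int E(\tau)F(\tau)\,d\tau=E(\lambda)F(\lambda)$, which gives (5.10).

Expand (5.9) and apply (5.10), twice for the triple product. Using (5.6), (5.7) and $\|\psi_\nu(\pm D)\|_*\lesssim1$, we obtain
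$$\|\Omega_\varphi^\pm[T_{2\rho}-T_\rho]\|_*\lesssim\Gamma\rho^{-\theta}\big(1+\mu_\varphi(\sqrt\rho)+\mu_{\tilde\varphi}(\sqrt\rho)\big)^2 .\tag{5.11}$$

**Step 4: iteration.** Suppose that $\mu_\varphi(\rho)\lesssim_\varphi(1+\Gamma)^k\rho^a$ for every $\varphi$ and all $\rho\ge\rho_0$, with $a\ge0$. Then the right side of (5.11) is $O(\Gamma(1+\Gamma)^{2k}\rho^{a-\theta})$. Summing over dyadic scales gives
$$\mu_\varphi(\rho)\lesssim_\varphi(1+\Gamma)^{2k+1}\rho^{\max(a-\theta/2,\,0)}.$$
Starting from (5.3), we reach $a=0$ in finitely many steps. The right side of (5.11) is then $O(\Gamma(1+\Gamma)^C\rho^{-\theta})$.

By (5.1), (5.2) and (2.10), the kernel of $\Omega^\pm[T_\rho]$ converges pointwise to that of $\Omega^\pm[T]$ as $\rho\to\infty$. Summing (5.11) and applying Fatou's lemma completes the proof. ∎

## 6. Proof of Theorem 1

Take $\varphi=\varphi_0$ and put $\Omega_N=\Omega^+[T]^{(N)}$. It suffices to bound $\|\sum\Omega_N\|_*$ uniformly over finite ranges of consecutive dyadic $N$. Indeed, by (2.1) these sums converge strongly on $L^2$ to $1-W_-$. Schur's test and Fatou's lemma then give the bound on $L^2\cap L^p$.

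Each individual $\|\Omega_N\|_*$ is finite by Proposition 5.2. So only very large and very small $N$ need attention.

**High energies under (A).** Take $\rho=\rho_1N^{1/(8n)}$ and write
$$T-v=(T-T_\rho)+(T_\rho-v_\rho)+(v_\rho-v).$$
Apply Proposition 5.2, (5.5) and Lemma 4.1(b) to the three terms, the last as in (5.7). This gives
$$\|\Omega^+[T-v]\|_*\lesssim\rho^{-\theta}+N^{-1/4}\rho^n,$$
which is summable over dyadic $N\ge1$. The partial sums of $\Omega^+[v]^{(N)}$ are uniformly bounded by Lemma 4.1(b).

**High energies under (B).** For $N\ge N_0$ and $|z|\le N^{1/2}$, the series
$$zv(1+zGv)^{-1}=\sum_{j\ge1}z^j(-vG)^{j-1}v$$
converges in the norm of operators from $Y$ to $X$. By (2.10) we may apply Cauchy's formula to the kernels on $|z|=N^{1/2}$. Setting (III) of Proposition 5.2 gives
$$\|\Omega^+[(vG)^{j-1}v]\|_*\le CN^{C-j/2},$$
with $C$ independent of $j$. The terms with $j>2C+2$ are therefore summable in both $j$ and $N$. For each of the finitely many other $j$,
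$$\sum_N\Omega^+[(vG)^{j-1}v]^{(N)}=W_j\sum_N\varphi_0(|D|/N),$$
and this is uniformly bounded by (B).

**Low energies.** As in [EG2, WY], we subtract the zero-energy term. The operator $\mathcal Z=1-(1+H_0^{-1}V)^{-1}$ is bounded on $L^\infty$ by the proof of Lemma 5.1. With $c=\min(\beta-2l,\frac14)$, we show that for small $N$,
$$\|\Omega_N\|_{L^1\to L^1}+\|\Omega_N-\mathcal Z\varphi_0(|D|/N)\|_{L^\infty\to L^\infty}\lesssim N^c.\tag{6.1}$$
This bounds the low-energy sums on both $L^1$ and $L^\infty$.

By setting (I) of Proposition 5.2, we may replace $T$ by $T_{\rho_1}$. Put $w=v_{\rho_1}$ and $B=B_{2\rho_1}$, a fixed ball. Since $\|G_0(v-w)\|_{L^\infty\to L^\infty}\lesssim\eta$, we may also replace the rescaled $\mathcal Z$ by
$$Z=1-(1+G_0w)^{-1}=G_0w(1+G_0w)^{-1}.$$
We have $|w|\lesssim N^c|x|^{-2l-c}$. So by (2.5),
$$\|w\|_1\lesssim N^c,\qquad\|\partial_\lambda^k(G-G_0)w\|_{L^\infty(B)\to L^\infty(B)}\lesssim N^c.\tag{6.2}$$

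The operator $(1+Gw)^{-1}=1-GT_{\rho_1}$ and all its $\lambda$-derivatives are uniformly bounded on $L^\infty(B)$. By (2.2), (3.2) and integration by parts in $\lambda$, the kernel $K$ of $\Omega^+[T_{\rho_1}]$ satisfies
$$|K(x,y)|\lesssim\big((\kappa*|w|)(x)+N^c\langle x\rangle^{-\gamma}\big)\langle y\rangle^{-\gamma}\langle|x|-|y|\rangle^{-M}.$$
The function $\kappa*|w|$ is supported in $B$ and has $L^1$ norm $O(N^c)$. This proves the $L^1$ bound in (6.1).

It also gives $\int|K(x,y)|\,dy\lesssim N^c$ for $x\notin B$. For such $x$, (2.5) and (6.2) give $|Zf(x)|\lesssim N^c\|f\|_\infty$.

Finally, on $L^\infty(B)$,
$$GT_{\rho_1}-Z=(1+G_0w)^{-1}(G-G_0)w(1+Gw)^{-1}.$$
By (6.2), this operator and all its $\lambda$-derivatives are $O(N^c)$. Using (3.2) and integrating by parts, the kernel of
$$\Omega^+[T_{\rho_1}]-Z\varphi_0(|D|)=\int\varphi_0\,(GT_{\rho_1}-Z)E\,d\lambda$$
is $O(N^c\langle y\rangle^{-M})$ for $x\in B$. This proves (6.1), and Theorem 1 follows. ∎

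## 7. Proof of Theorem 2

We use potentials that oscillate in phase with the resolvent kernel, an idea of Goldberg and Visan [GV]. Let $\mathcal V$ be the set of real $V$ with $|V|\le\varepsilon_0\langle x\rangle^{-\beta_0}$, where $\varepsilon_0$ is small.

**Every $V\in\mathcal V$ satisfies (S).** We claim that $|x|^{-l}\mathcal R(\lambda)|x|^{-l}$ is bounded on $L^2$, uniformly in $\lambda\ge0$. For $\lambda=0$ this is the Hardy–Rellich inequality. For $\lambda>0$, since $N^{2l}\lesssim P(N)$, it suffices to consider $G$. The part $G_2$ is covered by (2.4) and the Hardy–Rellich inequality. The part $G_1^+$ is covered by (F1), because $\zeta_1(|D|)|x|^{-l}$ maps $L^2$ to $\mathcal B$.

Thus $\||V|^{1/2}\mathcal R(\lambda)|V|^{1/2}\|_{L^2\to L^2}<1$, and zero is regular. An eigenfunction $f$ with eigenvalue $P(\lambda)>0$ satisfies $f=-\mathcal R(\lambda)Vf$, so it vanishes.

**Reduction.** Define
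$$\mathcal N(V)=\sup\big\{|W_-f(0)|:\ \|f\|_\infty\le1,\ \hat f\in C_c^\infty(\{|\xi|>\tfrac12\})\big\}.$$
These $W_-f$ are continuous, so it suffices to achieve $\mathcal N(V)=\infty$. By (3.4), (F3) and a Neumann series, for fixed $f$ the number $W_-f(0)$ is continuous in $V\in\mathcal V$ for the norm $\|\langle x\rangle^{3/2}V\|_\infty$.

We construct $V=\sum U_k$ inductively, with $U_k\in C_c^\infty$. Given a partial sum $V'$, it suffices to find $U$ with $\|\langle x\rangle^{3/2}U\|_\infty$ arbitrarily small and $\mathcal N(V'+U)$ arbitrarily large. Later terms can then be chosen small enough to preserve each earlier lower bound.

For compactly supported $V$, we have $W_-f(0)=(2\pi)^{-n}\int\Psi_V(\xi)\hat f(\xi)\,d\xi$ with $\Psi_V$ continuous. Concentrating $\hat f\ge0$ at a point gives $|\Psi_V(\xi)|\le\mathcal N(V)$ for $|\xi|>\frac12$. Also $\mathcal N(V')<\infty$ by Theorem 1.

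Let $N\ge1$ and $\mathbf e=e^{ix_1}$. Then $\Psi_V(Ne_1)=1-(GT\mathbf e)(0)$, evaluated at $\lambda=1$. Let $v,v',u$ be the rescalings of $V=V'+U$, $V'$ and $U$. The identity (5.2), applied to these two potentials, gives
$$\Psi_V(Ne_1)-\Psi_{V'}(Ne_1)=-(Gu\mathbf e)(0)+O\big([v]\,\|u\|_X+[u]\,\|v'\|_X\big).\tag{7.1}$$

Fix a nonzero $\phi\in C_c^\infty(\{1<|x|<2,\ x_1>0\})$ with $0\le\phi\le1$, and put $\vartheta=|x|+x_1$. For $|x|\ge1$,
$$G(1,x)e^{ix_1}\cos\vartheta=c_N|x|^{-\gamma}\big(1+e^{2i\vartheta}+O(|x|^{-1})\big),\qquad|c_N|\sim1.\tag{7.2}$$
Since $\partial_1\vartheta\ge1$ for $x_1>0$, one integration by parts shows that the term $e^{2i\vartheta}$ contributes no more than the error term in the integrals below.

**(a)** Here $\beta_0=\frac{n+1}2$. Take $N=1$ and, for a large integer $k$,
$$U=\varepsilon_0\langle x\rangle^{-(n+1)/2}\cos\vartheta\,\sum_{j=k}^{2k}\phi(2^{-j}x).$$
By (7.2), $|(Gu\mathbf e)(0)|\ge c\varepsilon_0k-O(1)$. Also $[v]\|u\|_X\le C\varepsilon_0^2k$, with $c$ and $C$ independent of $V'$. As $k\to\infty$, both $[u]$ and $\|\langle x\rangle^{3/2}U\|_\infty$ tend to zero. For small $\varepsilon_0$, (7.1) therefore gives $\mathcal N(V'+U)\to\infty$.

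Choose successive terms with disjoint supports. Their sum lies in $\mathcal V$ and satisfies all the stated derivative bounds.

**(b)** For large dyadic $N$ take
$$U=N^{-s}(\log N)\,\phi(x)\cos(N\vartheta).$$
Then $u$ has amplitude comparable to $N^{-(n+1)/2}\log N$ and is supported in $|x|\sim N$. By (7.2), $|(Gu\mathbf e)(0)|\gtrsim\log N$. Moreover,
$$\|u\|_X\lesssim\log N,\qquad[v]\lesssim N^{1-2m},\qquad[u]\lesssim N^{-\gamma}\log N,\qquad\|v'\|_X\lesssim N^{s}.$$
So the error in (7.1) is $O(N^{1-2m}\log N)$, and $\mathcal N(V'+U)\to\infty$.

Finally, $\|U\|_{\mathcal C^t}\lesssim N^{t-s}\log N$. A sum over distinct, sufficiently large dyadic $N$ therefore lies in $\mathcal V$ and in $\mathcal C^t$ for every $t<s$. It is supported in $B_2$. ∎
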